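\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}

\title{Decay and scattering for nonlinear Schr\"odinger equations with regular
potentials: a short proof and the range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract }
Li and Zhao stated that small localized solutions of
$i\partial_tu+\Delta u-Vu+\lambda|u|^{p-1}u=0$ in $\R^d$ decay in $L^{2p}$ at almost
the linear rate and scatter in $H^1$ whenever $d\ge3$ and
$1+\frac2d<p\le1+\frac4{d-2}$. This statement is false when $d\ge5$, $\lambda=1$ and
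$p<1+\frac4{d+4}$. We give a short proof of it for
$p>1+\max\{\frac2d,\frac4{d+4}\}$, which is the whole stated range if $d=3,4$. No
smallness of $V$ is needed. For $d\ge5$ we do not decide the endpoint
$p=1+\frac4{d+4}$, or the defocusing case below it.

\medskip
\noindent{\bf MR Subject Classification:} 35Q55.

\section{Introduction}

We study the long time behavior of small solutions of
\begin{equation}\label{nls}
\left\{\begin{array}{l}
i\partial_tu+\Delta_Vu+\lambda|u|^{p-1}u=0,\\
u(h,x)=u_0(x),
\end{array}\right.
\end{equation}
on $[h,\infty)\times\R^d$. Here $d\ge3$, $h>0$, $\Delta_V=\Delta-V$ with $V$ real, and
$\lambda=1$ (focusing) or $\lambda=-1$ (defocusing).

For $V=0$ the problem is classical. Strauss \cite{St} ruled out nontrivial scattering
for $p\le1+\frac2d$. Above this power, defocusing solutions with finite energy and
variance scatter in $L^2$ (Tsutsumi and Yajima \cite{TY}) and in $H^1$ (Burq,
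Georgiev, Tzvetkov and Visciglia \cite{BGTV}). For either sign, Cazenave and Weissler
\cite{CW} proved scattering for small data of this kind when $p>1+\frac4{d+2}$.
Ginibre, Ozawa and Velo \cite{GOV} and Nakanishi and Ozawa \cite{NO} went lower by
using weights of fractional order. That order is limited by the smoothness of the
nonlinearity, and the method reaches every $p>1+\frac2d$ when $d\le3$. See also Dai
\cite{D}, who works in $H^2$ after the pseudo-conformal transform, and the recent
paper \cite{BFGV}.

For $V\ne0$, Cuccagna, Georgiev and Visciglia \cite{CGV} treated $d=1$ with a
fractional vector field $|J_V|^s$ built from $(-\Delta_V)^{s/2}$. This operator was
then used by Li and Zhao \cite{LZ} for $d\ge3$ and by Georgiev and Li \cite{GL} for
$d=2$. We keep the class of potentials of \cite{LZ}.

\medskip
\noindent{\bf Regular Potential Hypothesis}\\
{\it (i)} $|V|+|\nabla V|\le C\langle x\rangle^{-2N-1}$ for some $N>d$;\\
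{\it (ii)} $-\Delta_V$ has purely continuous spectrum and no resonance or eigenvalue
at zero;\\
{\it (iii)} $\widehat V\in L^1$, and multiplication by $\langle x\rangle^\beta V$ is
bounded on $H^\eta$ for some $\beta>d+4$, $\eta>0$.

\medskip
The data lie in the space $\Sigma$ with norm
$\|f\|_\Sigma=\|\langle x\rangle^2f\|_2+\|\langle x\rangle\nabla f\|_2+\|f\|_{H^2}$.
Theorem 1.1 of \cite{LZ} assumes in addition that $V$ has small Kato norm. It asserts
global well-posedness, \eqref{decay} and \eqref{scat} below for both signs and all
$1+\frac2d<p\le1+\frac4{d-2}$. It cannot be proved in that generality, by
Theorem \ref{false}. Our main result is the following corrected version.

\begin{Theorem}\label{main}
Let $d\ge3$ and $\lambda=\pm1$, let $V$ satisfy the Regular Potential Hypothesis, and
let
\begin{equation}\label{range}
1+\max\Big\{\frac2d,\frac4{d+4}\Big\}<p\le1+\frac4{d-2}.
\end{equation}
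There is $\varepsilon_0>0$ such that for $\|u_0\|_\Sigma\le\varepsilon_0$ the problem
\eqref{nls} has a unique solution $u\in C([h,\infty);\Sigma)$. It is bounded in $H^2$
and depends continuously on $u_0$ in the norm of $L^\infty_tH^1_x$. With
$s=\frac d2(1-\frac1p)$ we have $\|u(t)\|_{2p}\le Ct^{-s}\log^s(e+t)$, and hence
\begin{equation}\label{decay}
\|u(t)\|_{2p}\le C_\gamma t^{-\gamma}\qquad\text{for every }\gamma<s.
\end{equation}
Moreover, there is $u_+\in H^1$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\|u(t)-e^{it\Delta_V}u_+\|_{H^1}=0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{false}
Let $d\ge5$, $1+\frac2d<p<1+\frac4{d+4}$, $\lambda=1$ and $V=0$. For every $h>0$ there
are data with arbitrarily small $\Sigma$ norm for which \eqref{scat} fails and
\eqref{decay} fails for every $\gamma>0$.
\end{Theorem}

The potential $V=0$ meets all the assumptions of \cite{LZ}. The counterexample is a
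rescaled standing wave. This obstruction is well known in other weighted spaces, see
\cite{CW} and \cite[Remark 1.9]{BFGV}; we only apply it to the present norm.

\begin{remark}\rm
For $d=3,4$, Theorem \ref{main} contains the full statement of \cite{LZ}. For $d\ge5$
we leave two cases undecided: $p=1+\frac4{d+4}$, and $\lambda=-1$ with
$p<1+\frac4{d+4}$. In the second case, if $V=0$, every datum in $\Sigma$ can be
rescaled to a small one, so the claim would be a large data theorem.
\end{remark}

\begin{remark}\rm
The argument of \cite{LZ} has a gap in every dimension. In the arXiv version,
Lemma 3.4 bounds $\|u\|_{\tilde m(p-1)}$ by interpolating between $L^2$ and $L^{2p}$.
But condition (3.4) there forces $\tilde m(p-1)>\frac{d(p-1)}{d(p-1)-2}$, which
exceeds $2p$ when $p$ is near $1+\frac2d$. We use none of the lemmas of \cite{LZ}.
\end{remark}

The proof of Theorem \ref{main} rests on the Strichartz estimate for a single
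quantity, which is the same for all $d$ and $p$. It needs no Green function bounds for
$\Delta_V$, no fractional powers and no fractional chain rule. As in \cite{TY,CW}, the
pseudo-conformal transform turns $u$ into a solution $v$ of
\[
i\partial_\tau v+\Delta v-\tau^{-2}V(y/\tau)v+\lambda\tau^{a-2}|v|^{p-1}v=0,
\qquad \tau=1/t,\quad a=\tfrac d2(p-1),
\]
and decay of $u$ amounts to boundedness of $v$ as $\tau\to0$. Following Kato \cite{K},
we differentiate once in time instead of twice in space. This produces the term
$\tau^{a-3}|v|^{p-1}v$, which is not integrable if $a\le2$. We therefore add to
$i\partial_\tau v$ the part of the nonlinearity at frequencies below $\tau^{-1/2}$, a
correction in the spirit of normal forms \cite{Sh}. Only the high frequencies of the
bad term survive, and an integration by parts shows that they are small enough.

That integration by parts is an instance of the nonlinear Gagliardo--Nirenberg
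inequalities of Ka{\l}amajska and Peszek \cite{KP}. The extra smoothness of
compositions which it expresses goes back to Bourdaud and Meyer \cite{BM}. Pineau and
Taylor \cite{PT} combined such smoothness with time derivatives in the local theory.

Section \ref{se2} contains two inequalities for functions of the space variable. Both
theorems are proved in Section \ref{se3}.

\bigskip
\noindent{\bf Notation and Preliminaries }
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, with $C$ depending only on $d,p,V$
and on the exponents and functions that have been fixed. We put
\[
\cH=-\Delta_V,\quad \alpha=p-1,\quad a=\tfrac{d\alpha}2,\quad F(z)=|z|^\alpha z,\quad
\sigma(q)=d\big(\tfrac12-\tfrac1q\big),\quad 2^*=\tfrac{2d}{d-2},\quad
2_*=\tfrac{2d}{d+2}.
\]
Maps $\C\to\C$ are differentiated in the real sense. On a time interval $I$ we use the
spaces $S=L^\infty L^2\cap L^2L^{2^*}$ and $S'=L^1L^2+L^2L^{2_*}$. By H\"older's
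inequality,
\begin{equation}\label{holder}
\|wz\|_{S'}\lesssim\|w\|_{L^1L^\infty+L^\infty L^{d/2}}\|z\|_S.
\end{equation}
By {\it (i)} and {\it (ii)}, $\cH$ has domain $H^2$, is nonnegative and has no
eigenvalues. We quote three standard results.

\begin{Proposition}[Dispersive estimate, \cite{JSS}]\label{disp}
Under the Regular Potential Hypothesis,
$\|e^{it\cH}f\|_q\lesssim|t|^{-\sigma(q)}\|f\|_{q'}$ for $2\le q\le\infty$.
\end{Proposition}

\begin{Proposition}[Strichartz estimate, \cite{KT} and Proposition \ref{disp}]
\label{str}
If $z\in C(I;L^2)$ and $t_0\in I$, then
$\|z\|_S\lesssim\|z(t_0)\|_2+\|(i\partial_t-\cH)z\|_{S'}$, uniformly in $I$.
\end{Proposition}

\begin{Proposition}[Local theory, \cite{K} and {\cite[Section 4.8]{C}}]\label{lwp}
Let $V\in L^\infty$ be real, $\lambda\in\R$, $(d-4)\alpha<4$ and $u_0\in H^2$. Then
\eqref{nls} has a unique maximal solution
$u\in C([h,T^*);H^2)\cap C^1([h,T^*);L^2)$. Its $L^2$ norm is conserved, and its $H^2$
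norm is unbounded if $T^*<\infty$.
\end{Proposition}

\section{Sobolev and composition estimates}\label{se2}

The Sobolev inequality for $\cH$ follows directly from the dispersive estimate.

\begin{Lemma}\label{sob}
If $2<q\le\infty$ and $\sigma=\sigma(q)<2$, then
$\|f\|_q\lesssim\|f\|_2^{1-\sigma/2}\|\cH f\|_2^{\sigma/2}$ for $f\in H^2$.
\end{Lemma}

\begin{proof}
For $\nu>0$ consider the nonnegative operator
\[
T_\nu=2\nu\cH(1+\nu^2\cH^2)^{-2}=\int_0^\infty te^{-t}\sin(t\nu\cH)\dd t .
\]
Since $\sigma<2$, Proposition \ref{disp} gives
$\|T_\nu g\|_q\lesssim\nu^{-\sigma}\|g\|_{q'}$. The spectral projection
$\Pi_\nu=1_{[1,2)}(\nu\cH)$ satisfies $\Pi_\nu\le CT_\nu$, so
$\|\Pi_\nu g\|_2^2\lesssim\langle T_\nu g,g\rangle\lesssim\nu^{-\sigma}\|g\|_{q'}^2$.
By duality,
\[
\|\Pi_\nu f\|_q\lesssim\nu^{-\sigma/2}\|\Pi_\nu f\|_2
\le\nu^{-\sigma/2}\min\{\|f\|_2,\ \nu\|\cH f\|_2\}.
\]
Now sum over $\nu\in2^{\mathbb Z}$.
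\end{proof}

For $\tau>0$ we separate low and high frequencies by
\[
P=(1-\tau\Delta)^{-1},\qquad Q=1-P=-\tau\Delta P .
\]
The operator $P$ is convolution with an even probability density $k$ with
$\int|y|^2k(y)\dd y=2d\tau$. In particular $P$ and $Q$ are bounded on every $L^q$,
uniformly in $\tau$.

\begin{Lemma}[Composition estimate]\label{comp}
Let $2<r<\infty$ and $\mu=\frac12-\frac1r$. Suppose that
$\phi\in C^1(\C)\cap C^2(\C\setminus\{0\})$ satisfies $|\phi(z)|\lesssim|z|^{1+\mu}$,
$|\phi'(z)|\lesssim1$ and $|\phi''(z)|\lesssim|z|^{\mu-1}$. Then for
$f\in L^2\cap L^r$, uniformly in $\tau$,
\[
\|Q\phi(f)\|_2\lesssim\|Qf\|_2+\|f\|_r^{r/2}.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} Integration by parts. Fix $y\in\R^d$ and let $D=y\cdot\nabla$. We claim
that for $g\in C_c^\infty$,
\begin{equation}\label{ibp}
\int_{\{Dg\ne0\}}|g|^{-2\mu}|Dg|^{2+4\mu}\dd x\lesssim\|g\|_r\|D^2g\|_2^{1+2\mu}.
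\end{equation}
We may take $g$ real, because $|g|$ dominates both $|\mathrm{Re}\,g|$ and
$|\mathrm{Im}\,g|$. Let $\rho=(g^2+\epsilon^2)^{-\mu}$ and
$\Theta=\int_0^g(\xi^2+\epsilon^2)^{-\mu}\dd\xi$. Then $D\Theta=\rho Dg$, and
$|\Theta|\le|g|\rho/(1-2\mu)$ since $\mu<\frac12$. Integration by parts and H\"older's
inequality give
\[
X:=\int\rho|Dg|^{2+4\mu}=-(1+4\mu)\int\Theta|Dg|^{4\mu}D^2g
\lesssim X^{\frac{2\mu}{1+2\mu}}
\Big(\int\rho|g|^{1+2\mu}|D^2g|^{1+2\mu}\Big)^{\frac1{1+2\mu}}.
\]
As $\rho|g|^{2\mu}\le1$ and $(1+2\mu)r'=2$, we get
$X\lesssim\|g\|_r\|D^2g\|_2^{1+2\mu}$. Let $\epsilon\to0$.

{\bf Step 2.} Second differences. For $z\ne0$ and $\zeta\in\C$,
\[
|\phi(z+\zeta)+\phi(z-\zeta)-2\phi(z)|\lesssim|z|^{-\mu}|\zeta|^{1+2\mu}.
\]
Indeed, the left side is $O(|z|^{\mu-1}|\zeta|^2)$ if $|\zeta|\le|z|/2$, and
$O(|\zeta|^{1+\mu})$ otherwise. Take $z=g(x)$ and $\zeta=Dg(x)$. Since $\phi$ is
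Lipschitz and $\|g(\cdot\pm y)-g\mp Dg\|_2\le\|D^2g\|_2\le|y|^2\|\Delta g\|_2$,
\eqref{ibp} and Young's inequality yield
\begin{align*}
\|\phi(g(\cdot+y))+\phi(g(\cdot-y))-2\phi(g)\|_2
&\lesssim|y|^2\|\Delta g\|_2+\|g\|_r^{1/2}\big(|y|^2\|\Delta g\|_2\big)^{1-1/r}\\
&\lesssim|y|^2\|\Delta g\|_2+\|g\|_r^{r/2}.
\end{align*}
By density this holds for all $g\in H^2\cap L^r$.

{\bf Step 3.} Averaging in $y$ against $k$ gives
$\|Q\phi(g)\|_2\lesssim\tau\|\Delta g\|_2+\|g\|_r^{r/2}$. Take $g=Pf$. Then
$\tau\|\Delta g\|_2=\|Qf\|_2$, $\|g\|_r\le\|f\|_r$ and
$\|\phi(f)-\phi(g)\|_2\lesssim\|Qf\|_2$, which proves the lemma.
\end{proof}

\section{The corrected time derivative and proof of the theorems}\label{se3}

In Subsection \ref{su1} we define the corrected time derivative $Z$ and derive its
equation. Subsections \ref{su2} and \ref{su3} prove Theorems \ref{main} and
\ref{false}.

\subsection{The corrected time derivative $Z$}\label{su1}

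After translating time and dividing $u$ by $\varepsilon_0$, we may assume that $h=1$
and $\|u_0\|_\Sigma\le1$, and that $|\lambda|=\varepsilon_0^\alpha\le1$ is as small as
we wish. Implicit constants will not depend on $\lambda$. By \eqref{range} we have
$a>1$ and $(d-4)\alpha<4$. The latter means that $a<2p$, and also that $\sigma(2p)<2$.
Fix $r$ with
\begin{equation}\label{r}
2p\le r<\infty,\qquad\sigma(r)<2,\qquad\delta:=a-1-\frac{2\alpha}{r-2}>0 .
\end{equation}
If $d\le4$, any large $r$ will do. If $d\ge5$, take $r$ slightly below
$\frac{2d}{d-4}$; then $\delta$ is close to $\frac{(d+4)\alpha}4-1>0$. This is the only
use of the condition $\alpha>\frac4{d+4}$.

Let $u$ be the solution in Proposition \ref{lwp}. For $1/T^*<\tau\le1$ put
\[
v(\tau,y)=\tau^{-d/2}e^{i|y|^2/4\tau}\,\overline{u(1/\tau,y/\tau)},\qquad
V_\tau(y)=\tau^{-2}V(y/\tau),\qquad\cH_\tau=-\Delta+V_\tau .
\]
A dot denotes $\partial_\tau$. With $L=i\partial_\tau-\cH_\tau$ and
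$c=\lambda\tau^{a-2}$, direct computation gives
\begin{equation}\label{v}
Lv=-cF(v),\qquad\|u(t)\|_q=t^{-\sigma(q)}\|v(1/t)\|_q .
\end{equation}
For any function $u$, this transform sends $(i\partial_t-\cH)u$ to $\tau^2Lv$, and
\[
\|v\|_S=\|u\|_S,\qquad\|Lv\|_{S'}=\|(i\partial_t-\cH)u\|_{S'}
\]
on corresponding intervals. So Proposition \ref{str} holds for $L$. By scaling,
Lemma \ref{sob} holds for $\cH_\tau$ uniformly in $\tau$.

The first lemma is routine and serves only to justify the later computations.

\begin{Lemma}\label{reg}
We have $u\in C([1,T^*);\Sigma)$. On each interval $I=[\tau_0,1]$ with $\tau_0>1/T^*$,
we have $v\in C(I;H^2)\cap C^1(I;L^2)$ and $\dot v\in S$.
\end{Lemma}

\begin{proof}
The bounded weight $\omega=(\langle x\rangle^{-2}+\epsilon)^{-1}$ satisfies
$|\nabla\omega|\le2\omega^{1/2}$. Integration by parts gives
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|\omega u\|_2^2\Big|
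\lesssim\|\omega u\|_2\|\omega^{1/2}\nabla u\|_2,\qquad
\|\omega^{1/2}\nabla f\|_2\lesssim\|\omega f\|_2+\|f\|_{H^2}\quad(f\in H^2).
\]
Apply Gronwall's inequality and let $\epsilon\to0$. We find that
$\|\langle x\rangle^2u(t)\|_2$ is finite and locally Lipschitz. Since
$\langle x\rangle^2u$ is then weakly continuous in $L^2$, it is strongly continuous,
and the second inequality gives $u\in C([1,T^*);\Sigma)$. Hence $v\in C(I;H^2)$, and
$\dot v\in C(I;L^2)$ by \eqref{v} and $H^2\subset L^{2p}$.

For small $\epsilon>0$ let $\tilde v=v(\cdot-\epsilon)$ and
$z=(\tilde v-v)/\epsilon\in S$. These quotients are bounded in $L^\infty L^2$, and
\[
|Lz|\le C_I\big((|v|^\alpha+|\tilde v|^\alpha)|z|+|\tilde v|+|\tilde v|^p\big).
\]
Split $|v|^\alpha\le B^\alpha+|v|^\alpha1_{\{|v|>B\}}$, and likewise for $\tilde v$.
Since $v$ is bounded in $L^r$ and $r>a$, the last term is small in $L^\infty L^{d/2}$
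for large $B$. Proposition \ref{str} and \eqref{holder} give
$\|z\|_S\le C+\frac12\|z\|_S$ with $C$ independent of $\epsilon$. Let $\epsilon\to0$.
\end{proof}

The quantity to be bounded is
\[
K(\tau)=1+\|\cH_\tau v(\tau)\|_2 .
\]
It is continuous, and $K(1)\lesssim1$. Let $q_0=\frac{2d}{d-3}\in(2,\infty]$, so that
$\sigma(q_0)=\frac32$. Since $\|v\|_2\le1$, Lemma \ref{sob} gives
\begin{equation}\label{K}
\|v\|_r\lesssim K,\qquad\|v\|_{q_0}\lesssim K^{3/4}.
\end{equation}
We have $\dot V_\tau(y)=-\tau^{-3}(2V+x\cdot\nabla V)(y/\tau)$, and both $V$ and
$x\cdot\nabla V$ lie in $L^{2d/5}$. So H\"older's inequality gives
\begin{equation}\label{V}
\|V_\tau f\|_{2_*}+\tau\|\dot V_\tau f\|_{2_*}\lesssim\tau^{1/2}\|f\|_{q_0}.
\end{equation}

Next we cut the nonlinearity at a height $A$. Put
\[
A=\tau^{-\frac2{r-2}},\qquad
\kappa=|c|A^\alpha=|\lambda|\tau^{\delta-1}\le\tau^{-1},\qquad
\Lambda=\kappa K^r .
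\]
The height is chosen so that $A^{1-r/2}=\tau$, and the point of \eqref{r} is that
$\kappa$ is integrable at $\tau=0$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
b=c|v|^\alpha\chi(|v|/A),\qquad G=bv,\qquad R=cF(v)-G,\qquad
W=|c||v|^\alpha1_{\{|v|\ge A\}}.
\]
Then $b$ is real, $|G|\lesssim\kappa\min\{|v|,A\}$ and $|R|\le W|v|$. The corrected
time derivative is
\begin{equation}\label{Z}
Z=i\dot v+PG=\cH_\tau v-R-QG .
\end{equation}
By Lemma \ref{reg}, $Z\in C(I;L^2)\cap S$ on each $I=[\tau_0,1]$ with $\tau_0>1/T^*$.

\begin{Lemma}\label{small}
We have $\|W\|_{d/2}+\|Wv\|_2+\|QG\|_2\lesssim\tau\Lambda$ and
$\|Q(bG)\|_2\lesssim\Lambda$. In particular,
\begin{equation}\label{ZK}
\|Z-\cH_\tau v\|_2\lesssim\tau\Lambda .
\end{equation}
\end{Lemma}

\begin{proof}
Since $a\le r$ and $2p\le r$, we have $W\le\kappa(|v|/A)^{2r/d}$ and
$W|v|\le\kappa A(|v|/A)^{r/2}$. Also $A^{-2r/d}\le A^{1-r/2}=\tau$, because
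$\sigma(r)<2$. With \eqref{K} this gives the bounds for $W$ and $Wv$.

By Sobolev's inequality,
$\|Pf\|_2\le\tau^{-1/2}\|f\|_{\dot H^{-1}}\lesssim\tau^{-1/2}\|f\|_{2_*}$. As
$Qv=\tau P(\cH_\tau v-V_\tau v)$, \eqref{K} and \eqref{V} give
$\|Qv\|_2\lesssim\tau K$. For $j=1,2$ we have $b^jv=(cA^\alpha)^jA\,\phi_j(v/A)$, where
$\phi_j(z)=(|z|^\alpha\chi(|z|))^jz$. Lemma \ref{comp} applies to $\phi_j$, since
$\phi_j$ has compact support and $\mu=\sigma(r)/d<2/d<\alpha$. Therefore
\[
\|Q(b^jv)\|_2\lesssim\kappa^j\big(\|Qv\|_2+A^{1-r/2}\|v\|_r^{r/2}\big)
\lesssim\tau\kappa^jK^r .
\]
It remains to recall that $\tau\kappa\le1$.
\end{proof}

\begin{Lemma}\label{eq}
We have $LZ=E_1+E_2+E_3$, where
\[
\|E_1\|_{2_*}\lesssim\tau^{-1/2}K^{3/4},\qquad\|E_2\|_2\lesssim\Lambda,\qquad
|E_3|\lesssim W|Z| .
\]
\end{Lemma}

\begin{proof}
We compute in distributions. The chain rule applies because $v\in C^1(I;L^2)$ is
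absolutely continuous in $\tau$ for almost every $y$. From $Lv=-G-R$ and
$\dot P=\Delta P^2=-\tau^{-1}PQ$ we obtain
\[
L(i\dot v)=i\dot V_\tau v-i\dot G-i\dot R,\qquad
L(PG)=iP\dot G-\tau^{-1}(1+iP)QG-V_\tau PG .
\]
Adding these,
\[
LZ=\big(i\dot V_\tau v-V_\tau PG\big)-\tau^{-1}(1+iP)QG-i\dot R-iQ\dot G .
\]
The first term is $E_1$. Its bound follows from \eqref{K}, \eqref{V} and
$|G|\lesssim\tau^{-1}|v|$. The second term is $O(\Lambda)$ in $L^2$ by
Lemma \ref{small}.

For the third term, note that $\dot c/c$ and $\dot A/A$ are $O(\tau^{-1})$, so
$|\dot R|\lesssim W(\tau^{-1}|v|+|\dot v|)$. Where $W\ne0$ we have
$|PG|\lesssim\kappa A\le\tau^{-1}|v|$. Since $\dot v=-iZ+iPG$,
\[
|\dot R|\lesssim\tau^{-1}W|v|+W|Z| .
\]
Thus $-i\dot R$ is the sum of a term which is $O(\Lambda)$ in $L^2$ and a term $E_3$ as
required.

For the last term write $G=\Gamma(v)$, where $\Gamma(z)=c\chi(|z|/A)F(z)$ and
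$|\Gamma'|\lesssim\kappa$. Differentiating $\Gamma(e^{i\theta}z)=e^{i\theta}\Gamma(z)$
at $\theta=0$ gives $\Gamma'(z)(iz)=i\Gamma(z)$. As $b$ is real, it follows that
$\Gamma'(v)(ibv)=ibG$. Now $\dot v=ibv-iZ-iQG$, so
\[
\dot G=\frac{a-2}\tau G+ibG+O\big(\tau^{-1}W|v|+\kappa|Z|+\kappa|QG|\big).
\]
By \eqref{ZK}, $\kappa\|Z\|_2\lesssim\kappa K+\kappa\tau\Lambda\lesssim\Lambda$. Hence
$\|Q\dot G\|_2\lesssim\Lambda$ by Lemma \ref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{su2}

{\bf Step 1.} Decay. Let $\ell(\tau)=\log(e/\tau)$. We claim that, for a large constant
$M$ and all small $\lambda$,
\begin{equation}\label{boot}
K(\tau)\le M\ell(\tau)^2\qquad(1/T^*<\tau\le1).
\end{equation}
For large $M$ this holds strictly at $\tau=1$. Suppose that it holds on
$I=[\tau_0,1]$. Since $\delta>0$,
\[
\int_I\Lambda\dd\tau+\sup_I\tau\Lambda\le C_M|\lambda|,\qquad
\Big(\int_IK^{3/2}\,\frac{\mathrm d\tau}\tau\Big)^{1/2}\le M^{3/4}\ell(\tau_0)^2 .
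\]
Also $\|Z(1)\|_2\lesssim1$ by \eqref{ZK}. Proposition \ref{str} for $L$, together with
Lemmas \ref{small} and \ref{eq}, gives
\[
\|Z\|_S\le C+CM^{3/4}\ell(\tau_0)^2+C_M|\lambda|\,(1+\|Z\|_S).
\]
If $|\lambda|$ is small in terms of $M$, we can absorb the last term. Then \eqref{ZK}
yields $K(\tau_0)\le C'(1+M^{3/4})\ell(\tau_0)^2$, with $C'$ independent of $M$. Choose
$M$ so that $C'(1+M^{3/4})\le M/2$, and then choose $\lambda$. The claim follows by
continuity.

Since $\sigma(2p)=s$, \eqref{v}, Lemma \ref{sob} and \eqref{boot} give
\begin{equation}\label{dec}
\|u(t)\|_{2p}\lesssim t^{-s}\log^s(et),\qquad
\|F(u(t))\|_2\lesssim t^{-a}\log^a(et)\qquad(1\le t<T^*).
\end{equation}

{\bf Step 2.} Global well-posedness. From $|c||v|^\alpha\le\kappa+W$ we get
\[
|\lambda||u(t,x)|^\alpha\le|\lambda|t^{-1-\delta}+t^{-2}W(1/t,x/t).
\]
By Lemma \ref{small} and \eqref{boot}, the right side has norm $O(|\lambda|)$ in
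$L^1L^\infty+L^\infty L^{d/2}$ on $[1,T^*)$. Let $\tilde u$ be another solution with
this property on a compact interval $[1,T]\subset[1,T^*)$. Then
\[
|(i\partial_t-\cH)(u-\tilde u)|
\lesssim|\lambda|(|u|^\alpha+|\tilde u|^\alpha)|u-\tilde u| .
\]
For small $\lambda$, Proposition \ref{str} and \eqref{holder} give, uniformly in $T$,
\begin{equation}\label{lip}
\|u-\tilde u\|_S\lesssim\|u(1)-\tilde u(1)\|_2 .
\end{equation}
Take $\tilde u=u(\cdot+\epsilon)$, divide by $\epsilon$ and let $\epsilon\to0$. This
shows that $\|\partial_tu(t)\|_2\lesssim\|\partial_tu(1)\|_2\lesssim1$. By the equation
and \eqref{dec}, $\|u(t)\|_{H^2}\lesssim1$, and so $T^*=\infty$. Interpolating
\eqref{lip} with this bound gives continuous dependence on the data in $L^\infty H^1$.

{\bf Step 3.} Scattering. Since $a>1$, \eqref{dec} shows that
$\partial_t(e^{it\cH}u)=i\lambda e^{it\cH}F(u)$ is integrable on $[1,\infty)$ with
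values in $L^2$. Hence $e^{it\cH}u(t)$ converges in $L^2$ to some $u_+$. The group
$e^{it\cH}$ is uniformly bounded on $H^2$, the domain of $\cH$. Thus $u_+\in H^2$, and
$u(t)-e^{-it\cH}u_+$ is bounded in $H^2$ and tends to zero in $L^2$. By interpolation
it tends to zero in $H^1$, which is \eqref{scat}. \qed

\subsection{Proof of Theorem \ref{false}}\label{su3}

Since $1<p<\frac{d+2}{d-2}$, the equation $-\Delta\varphi+\varphi=\varphi^p$ has a
positive $C^2$ solution which decays exponentially together with its derivatives up to
order two \cite{BL}. For $0<\omega\le1$ put
$\varphi_\omega(x)=\omega^{2/\alpha}\varphi(\omega x)$. Then
$u=e^{i\omega^2(t-h)}\varphi_\omega$ solves \eqref{nls} with $V=0$ and $\lambda=1$, and
\[
\|u(h)\|_\Sigma\lesssim\omega^{\frac2\alpha-\frac d2-2}.
\]
The exponent is positive because $\alpha<\frac4{d+4}$, so the data tend to zero in
$\Sigma$ as $\omega\to0$. However, $\|u(t)\|_{2p}$ is a positive constant, so
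\eqref{decay} fails for every $\gamma>0$. Also
$|\langle u(t),\varphi_\omega\rangle|=\|\varphi_\omega\|_2^2$ for all $t$, while every
free solution tends weakly to zero in $L^2$. So \eqref{scat} fails as well. \qed

\end{document}
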